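\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\TP{\mathbb{TP}}
\newcommand\C{\mathcal C}
\newcommand\R{\mathcal R}
\newcommand\F{\mathcal F}
\newcommand\one{\mathbf 1}
\newcommand\TC[1]{(T^{#1}_{d,n})^{+\C}}
\newcommand\TR[1]{(T^{#1}_{d,n})^{+\R}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\tconv}{tconv}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{const}[theorem]{Construction}
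\newtheorem{question}[theorem]{Question}

\title{\sc Tropical Positivity in Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tropical matrix lies in the positive part of the tropical variety of matrices of rank at most $3$ if and only if the tropical convex hull of its columns embeds in the plane. We prove this and give explicit positive-tropical generators for this variety. The $(4\times4)$-minors do not suffice as soon as there are five rows and five columns, which completes the list of cases in which minors are positive-tropical generators. Complex and real Puiseux series define the same positive part in rank $3$. In every rank at least $6$ they can define different ones.
\end{abstract}

\section{Introduction}

The positive part of a tropical variety records the valuations of those points whose coordinates have positive leading coefficients \cite{SW05}. Brandenburg, Loho and Sinn \cite{BLS23} call a finite set of equations a set of \emph{positive-tropical generators} if it already cuts out the positive part. They asked when the $(r+1)\times(r+1)$-minors have this property for the variety of $(d\times n)$-matrices of rank at most $r$, and how positivity can be read off from a tropical matrix.

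Both questions are understood in rank $2$. The minors are positive-tropical generators, and a matrix is positive exactly when the tropical convex hull of its columns is a path \cite{Ard04,BLS23,ACY24}. In rank $3$, the Starship criterion and the bicolored tree arrangements of \cite{BLS23} give necessary conditions, neither of which is sufficient. Shitov \cite{Shi25} later settled the first question for maximal minors, using the Gondran--Minoux rank (see \cite{AGG09}). In rank $3$ his theorem covers matrices with four rows.

Our main result describes the positive part in rank $3$ for all $d$ and $n$: \emph{a matrix is positive if and only if the tropical convex hull of its columns embeds in the plane} (Theorem~\ref{th:planar}). One may compare this with the theorem of Develin, Santos and Sturmfels \cite{DSS05} that the dimension of this hull determines the tropical rank. Besides hulls of dimension at least $3$ and starships, there is one further family of obstructions, which we call \emph{saucers}. Each saucer is detected by an explicit polynomial. Together with the minors, these polynomials are positive-tropical generators, and every generating set needs an equation involving at least $\min(d,n)$ rows and columns (Corollary~\ref{cor:generators}).

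The minors fail to detect a saucer of size $5\times5$. It follows that they are positive-tropical generators if and only if
\[
r\le2,\qquad\text{or}\qquad d=n=r+1,\qquad\text{or}\qquad r=3\text{ and }\min(d,n)=4
\]
(Theorem~\ref{th:minors}). The new case here is $r=3$ with $d,n\geq5$. This fills the remaining entries of \cite[Table 1]{BLS23}.

In higher rank, the picture changes. The topological criterion does not extend to rank $4$ (Proposition~\ref{prop:rank4}). Moreover, \cite[Corollary 2.14]{BLS23} asserted that complex and real Puiseux series always give the same positive part. Its proof has a gap \cite{BLS24}, and Al Ahmadieh, Cai and Yu proved the statement in rank $2$ and for singular square matrices, leaving the general case open \cite[Remark 2.4]{ACY24}. We prove it in rank $3$ and disprove it in every rank $r\ge6$ (Theorem~\ref{th:real}). We do not decide it in ranks $4$ and $5$.

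Our lifts are built from lattices over $\RR[[t]]$, following the dictionary between tropical polytopes and affine buildings of Joswig, Sturmfels and Yu \cite{JSY07}. Triangulated discs in the building of $\mathrm{SL}_3$ were studied in \cite{FKK13,Akh20}, and Early and Lam \cite{EL26} use them to represent the points of the positive tropical Grassmannian of $3$-planes. These works are close in spirit to Section~\ref{sec:rank3}. Here only the matrix is given, and a tropical plane containing its columns has to be found. We do so by gluing convex polygons in the residue spaces of the lattices.

\medskip
Section~\ref{sec:prelim} fixes the notions of positivity and translates planarity into a local condition. Section~\ref{sec:cert} gives the certificates of non-positivity, and Section~\ref{sec:rank3} constructs lifts when no certificate applies. Section~\ref{sec:minors} treats the minors and Section~\ref{sec:higher} higher rank. Two computations are deferred to Appendix~\ref{sec:appendix}.

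\section{Positivity in tropical geometry}\label{sec:prelim}

\subsection{Notions of positivity}

Let $\C$ and $\R$ be the fields of complex and real Puiseux series in $t$. Let $\C_+$ consist of the series with positive real leading coefficient, and put $\R_+=\R\cap\C_+$. For a variety $V\subseteq\C^N$, the \emph{positive part} $\trop^{+\C}(V)$ is the closure of $\val(V\cap\C_+^N)$ in $\RR^N$. The \emph{really positive part} $\trop^{+\R}(V)$ is the closure of $\val(V\cap\R_+^N)$. A finite set $\F$ of polynomials over $\R$ that vanish on $V$ is a set of \emph{positive-tropical generators} if
\[
\trop^{+\C}(V)=\bigcap_{f\in\F}\trop^{+\C}(V(f)).
\]
\emph{Really positive-tropical generators} are defined in the same way with $\trop^{+\R}$.

For $f$ with coefficients in $\RR$, let $\initial_w(f)$ be the sum of the terms of least $w$-weight. Let $\Trop^+(f)$ be the set of $w$ for which $\initial_w(f)$ has coefficients of both signs. This set is closed, and leading terms have to cancel at a zero of $f$. Hence
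\begin{equation}\label{eq:chain}
\trop^{+\R}(V(f))\subseteq\trop^{+\C}(V(f))\subseteq\Trop^+(f).
\end{equation}

\subsection{Determinantal varieties}

We write $\TC r$ and $\TR r$ for the two positive parts of the variety of $(d\times n)$-matrices of rank at most $r$. A \emph{lift} of a tropical matrix $A$ is a matrix of Puiseux series with valuation $A$. Membership in either positive part is preserved by passing to a submatrix and by repeating rows or columns. The next lemma is the standard passage through Gondran--Minoux dependence; compare \cite{Shi25} and, for square matrices, \cite{ACY24}.

\begin{lemma}\label{lem:maximal}
If $\min(d,n)=r+1$, then $\TC r=\TR r$.
\end{lemma}

\begin{proof}
Say $d=r+1$. Let $\tilde A$ be a lift of $A$ over $\C_+$ and let $c\ne0$ satisfy $c^T\tilde A=0$. After multiplying $c$ by a complex number, the leading coefficient of each nonzero $c_i$ has nonzero real part. Put $c_i'=\pm t^{\val c_i}$ according to the sign of this real part, and $c_i'=0$ if $c_i=0$.

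Fix a column $j$. The leading terms in $\sum_ic_i\tilde A_{ij}$ cancel, so $p=\sum_{c'_i>0}c'_it^{A_{ij}}$ and $q=-\sum_{c'_i<0}c'_it^{A_{ij}}$ are elements of $\R_+$ with the same valuation. Lift $A_{ij}$ to $t^{A_{ij}}q/p$ if $c_i'>0$, and to $t^{A_{ij}}$ otherwise. This gives a lift over $\R_+$ that is annihilated by $c'$. Now take closures.
\end{proof}

\subsection{Tropical convex hulls}

We write $\one=(1,\dots,1)$ and $e_S=\sum_{i\in S}e_i$. Minima and inequalities of vectors are coordinatewise, and $x<y$ means $x\le y$ and $x\neq y$. For $A\in\RR^{d\times n}$ with columns $A_j$, the set $\tconv(A)$ consists of the vectors $\min_j(A_j+\lambda_j\one)$ with $\lambda\in\RR^n$. Topological statements refer to its image in $\TP^{d-1}=\RR^d/\RR\one$. For $x\in\RR^d$ put
\[
Z_j(x)=\{i\in[d]\mid A_{ij}-x_i>\min_{i'}(A_{i'j}-x_{i'})\}\subsetneq[d].
\]
We use the following facts from \cite{DS04}. A point $x$ lies in $\tconv(A)$ if and only if $\bigcap_jZ_j(x)=\emptyset$. The tuples $(Z_j(x))_j$, called \emph{types}, decompose $\tconv(A)$ into a contractible polytopal complex. The set of types and the face poset of this complex are constant on the relatively open cones of the secondary fan of $\Delta_{d-1}\times\Delta_{n-1}$, and these cones are rational.

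\begin{definition}
For $x\in\tconv(A)$, the \emph{link} $L_x$ is the set of nonempty intersections of one or more of the sets $Z_j(x)$, ordered by inclusion. It is \emph{polygonal} if it has no chain of three elements and its comparability graph is either a cycle or a disjoint union of paths. We allow paths with one vertex and the empty union.
\end{definition}

If $L_x$ has no chain of three elements, then two distinct maximal sets have at most one common lower bound, namely their intersection. So every cycle in $L_x$ has length $2k$ with $k\ge3$.

\begin{lemma}\label{lem:lattice}
Let $A$ be an integer matrix and $X=\tconv(A)\cap\ZZ^d$. For $x\in X$ and $\emptyset\ne S\subsetneq[d]$, we have $x+e_S\in X$ if and only if $S\in L_x$. The hull $\tconv(A)$ is a finite simplicial complex on $X/\ZZ\one$ in which the link of $x$ is the order complex of $L_x$.
\end{lemma}

\begin{proof}
Let $B_j$ be $A_j-x$, shifted by a multiple of $\one$ to have minimum $0$. It is a nonnegative integer vector with support $Z_j(x)$, and $\min_jB_j=0$. If $x+e_S\in X$, then $e_S=\min_j(B_j+\mu_j\one)$ with all $\mu_j\ge0$, so $S=\bigcap_{\mu_j=0}Z_j(x)$. Conversely, if $S=\bigcap_{j\in J}Z_j(x)$, this equation holds with $\mu_j=0$ on $J$ and $\mu_j=1$ elsewhere.

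The simplices at $x$ of the standard triangulation of $\TP^{d-1}$ are $\{x,x+e_{S_1},\dots,x+e_{S_k}\}$ for chains $S_1\subsetneq\dots\subsetneq S_k$. The hull is a subcomplex \cite[Theorem 11]{JSY07}. It is an induced subcomplex, since each simplex is the tropical convex hull of its vertices.
\end{proof}

The following is an instance of the classical theory of planar polyhedra \cite{MS66}.

\begin{lemma}\label{lem:topology}
The hull $\tconv(A)$ embeds in $\RR^2$ if and only if every link $L_x$ is polygonal.
\end{lemma}

\begin{proof}
Both conditions are constant on the open cones of the secondary fan. We may therefore assume that $A$ is an integer matrix and, after scaling, that every type occurs at an integer point.

Suppose that the complex of Lemma~\ref{lem:lattice} embeds in the plane. By invariance of domain, it has no $3$-simplex and no edge in three triangles. For the same reason, the cone over a cycle in a vertex link is a neighborhood of that vertex, so the cycle is the whole link. Thus all links are polygonal.

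Conversely, suppose that all links are polygonal. Embed the cone over each link in a disc. Join these discs by one band for each edge, attached so that the at most two triangles on that edge lie on matching sides, and fill in the triangles. The result is a compact surface, possibly with boundary, that deformation retracts onto $\tconv(A)$. It is contractible, so it is a disc.
\end{proof}

\section{Certificates of non-positivity}\label{sec:cert}

In this section we show that every link that is not polygonal is detected by an equation of the variety of matrices of rank at most $3$.

\subsection{Saucers}

Let $k\ge3$. Rows and columns are indexed by $\{0\}\cup[k]$, and arithmetic on indices in $[k]$ is cyclic, with values in $[k]$.

\begin{definition}
The \emph{saucer} $\Sigma_k$ is the $(k+1)\times(k+1)$-matrix with entry $1$ at the positions $(0,0)$, $(m,m)$ and $(m,m-1)$ for $m\in[k]$, and entry $0$ elsewhere.
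\end{definition}

The hull $\tconv(\Sigma_k)$ is a disc made of $2k$ triangles, with a segment attached at its center. For example,
\[
\Sigma_4=\begin{pmatrix}1&0&0&0&0\\0&1&0&0&1\\0&1&1&0&0\\0&0&1&1&0\\0&0&0&1&1\end{pmatrix}.
\]

\begin{prop}\label{prop:proper}
Every proper submatrix of $\Sigma_k$ has a lift over $\R_+$ of rank at most $3$.
\end{prop}

\begin{proof}
The transpose of $\Sigma_k$ is $\Sigma_k$ up to relabeling. By cyclic symmetry it therefore suffices to delete row $0$ or row $1$. We choose points $p_j\in\RR^2$ and affine functions $\ell_i$ that are nonnegative on all of them.

If row $0$ is deleted, let $p_1,\dots,p_k$ be the vertices of a convex polygon and $p_0$ an interior point. Let $\ell_m$ define the edge $p_{m-1}p_m$. If row $1$ is deleted, let $p_0,\dots,p_k$ be the vertices of a convex polygon. Let $\ell_m$ define the edge $p_{m-1}p_m$ for $2\le m\le k$, and let $\ell_0$ support the polygon only at $p_0$.

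In both cases $M=(\ell_i(p_j))$ has rank at most $3$ and vanishes exactly where the submatrix has entry $1$. With $J$ the all-ones matrix, $M(I+tJ)$ is the required lift.
\end{proof}

\begin{const}[Saucer polynomials]
Let $(\xi_{ij})$ be a $(k+1)\times(k+1)$-matrix of variables. Write $\Delta(\,\cdot\mid\cdot\,)$ for the $(3\times3)$-minor with the given ordered rows and columns. For $m\in[k]$ put $I_m=(0,m,m+1)$, $J_m=(m-1,m,m+1)$, $D_m=\Delta(I_m\mid J_m)$ and $D_m'=\Delta(I_m\mid J_{m+1})$. Define
\begin{align*}
W_k={}&\sum_{i=1}^k D_1\cdots D_i\,D'_i\cdots D'_{k-1}\prod_{m\in[k]\setminus\{i,i+1\}}\xi_{m0}\\
&-\xi_{00}\,D'_1\cdots D'_{k-1}\sum_{i=2}^{k-1}\Delta(1,i,i+1\mid J_1)\prod_{m\in[k]\setminus\{1,i,i+1\}}\xi_{m0},
\end{align*}
where $D_i'\cdots D'_{k-1}=1$ for $i=k$. This polynomial is homogeneous in each row and in each column.
\end{const}

\begin{lemma}\label{lem:W}
The polynomial $W_k$ vanishes on all matrices of rank at most $3$. If the variables at the positions where $\Sigma_k$ has entry $1$ are set to zero, it becomes a nonzero polynomial with positive coefficients.
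\end{lemma}

\begin{proof}
Write $\xi_{ij}=\ell_i(p_j)$ with $p_j\in\C^3$ and linear forms $\ell_i$. By density we may assume that all $\xi_{i0}$ are nonzero. Then $\Delta(I\mid J)=[I]\langle J\rangle$, where $[I]$ is the determinant of the forms indexed by $I$ and $\langle J\rangle$ that of the points indexed by $J$. With $\omega(a,b,c)=[a,b,c]/(\xi_{a0}\xi_{b0}\xi_{c0})$ we obtain
\[
W_k=\prod_{m=1}^{k-1}[I_m]\prod_{m=1}^k\langle J_m\rangle\prod_{m=0}^k\xi_{m0}\cdot\Bigl(\sum_{i=1}^k\omega(0,i,i+1)-\sum_{i=2}^{k-1}\omega(1,i,i+1)\Bigr).
\]
The forms $\ell_i/\xi_{i0}$ lie in an affine plane, in which $\omega$ is the signed area of a triangle up to a constant. Both sums compute the area of the same $k$-gon. Explicitly, sum the identity
\[
\omega(1,i,i+1)=\omega(0,i,i+1)+\omega(0,1,i)-\omega(0,1,i+1)
\]
over $2\le i\le k-1$. Hence $W_k$ vanishes.

Under the substitution, the second line of $W_k$ disappears. The minor $D_m$ becomes $\xi_{0m}\xi_{m,m+1}\xi_{m+1,m-1}$, and $D'_m$ becomes $\xi_{0m}\xi_{m,m+1}\xi_{m+1,m+2}$. What remains is a sum of $k$ monomials.
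\end{proof}

By \eqref{eq:chain}, the saucer $\Sigma_k$ is therefore not positive in rank $3$.

\subsection{A complete list of obstructions}

Let $\F_{d,n}$ consist of the $(4\times4)$-minors of a $(d\times n)$-matrix of variables, together with the polynomials $W_k$ for $4\le k<\min(d,n)$, evaluated on every ordered choice of $k+1$ distinct rows and $k+1$ distinct columns.

\begin{prop}\label{prop:obstruction}
If some link $L_x$ of $A$ is not polygonal, then $A\notin\Trop^+(f)$ for some $f\in\F_{d,n}$.
\end{prop}

\begin{proof}
Write $Z_j=Z_j(x)$, and call the position $(i,j)$ \emph{marked} if $i\in Z_j$. Adding constants to rows and columns turns $A$ into a nonnegative matrix that is positive exactly at the marked positions. Each $f\in\F_{d,n}$ is homogeneous in each row and column. So $\initial_A(f)$ arises from $f$ by setting the marked variables to zero, provided that the result is nonzero.

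\emph{Case 1: there is a chain $S_1\subsetneq S_2\subsetneq S_3$ in $L_x$.} Put $S_0=\emptyset$ and $S_4=[d]$. Each of $S_0,\dots,S_3$ is an intersection of sets $Z_j$. For $a\in[4]$ we can thus choose $i_a\in S_a\setminus S_{a-1}$ and $j_a$ with $S_{a-1}\subseteq Z_{j_a}$ and $i_a\notin Z_{j_a}$. The position $(i_b,j_a)$ is marked for $b<a$ and unmarked for $b=a$. The initial form of this minor is a monomial.

From now on we assume that there is no such chain. Every element of $L_x$ is then minimal or maximal, and the maximal ones are among the $Z_j$.

\emph{Case 2: some element is comparable to three others.} This is the starship of \cite{BLS23}. Suppose first that $S$ lies below $Z_{j_1},Z_{j_2},Z_{j_3}$. Any two of these intersect in $S$. Choose $i_a\in Z_{j_a}\setminus S$ and $i_0\in S$, and choose $j_0$ with $i_0\notin Z_{j_0}$. Suppose instead that $Z_{j_0}$ lies above $S_1,S_2,S_3$. These sets are pairwise disjoint, and $S_a=Z_{j_a}\cap Z_{j_0}$ for some $j_a$. Choose $i_a\in S_a$ and $i_0\notin Z_{j_0}$.

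In both situations $(i_0,j_0)$ is the only unmarked position in its row or in its column of the $(4\times4)$-submatrix. In the complementary $(3\times3)$-block exactly the diagonal is marked. The initial form of the minor has two terms, coming from the two $3$-cycles, and they have the same sign.

\emph{Case 3: $L_x$ has a cycle as a component, and a further component.} Let the cycle have maximal elements $Z_{j_m}$ and minimal elements $S_m=Z_{j_{m-1}}\cap Z_{j_m}$, for $m\in[k]$. Let $Z_{j_0}$ belong to another component. Choose $i_m\in S_m$ and $i_0\in Z_{j_0}$. Sets in different components are disjoint, and a minimal set that meets $Z_j$ is contained in $Z_j$. So the marked positions of the resulting submatrix are those where $\Sigma_k$ has entry $1$. For $k\ge4$, apply Lemma~\ref{lem:W}. For $k=3$, the initial form of the minor has three terms, all given by $4$-cycles.

A graph of maximum degree at most $2$ is a disjoint union of paths and cycles, so there are no other cases.
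\end{proof}

\section{Rank 3}\label{sec:rank3}

\begin{theorem}[Planarity criterion]\label{th:planar}
For $A\in\RR^{d\times n}$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A\in\TR3$;
\item[(ii)] $A\in\TC3$;
\item[(iii)] $A\in\Trop^+(f)$ for all $f\in\F_{d,n}$;
\item[(iv)] every link $L_x$ is polygonal;
\item[(v)] $\tconv(A)$ is homeomorphic to a subset of $\RR^2$.
\end{enumerate}
If $A$ is an integer matrix satisfying these conditions, it has a lift of rank at most $3$ with positive entries in $\RR((t))$.
\end{theorem}

It remains mainly to construct the lift. Until the proof of the theorem is complete, $A$ is an integer matrix with polygonal links and $X=\tconv(A)\cap\ZZ^d$. The set $X$ is closed under $\min$ and under adding $\pm\one$.

\subsection{Local polygons}

For $x,y\in X$ write $x\prec y$ if $x<y<x+\one$, and put $(x,y)=\{z\in X\mid x<z<y\}$. Note that $x\prec y$ if and only if $y\prec x+\one$. By Lemma~\ref{lem:lattice}, the poset $(x,x+\one)$ is $L_x$. Hence for $x\prec y$ at most one of $(x,y)$ and $(y,x+\one)$ is nonempty, and it has at most two elements.

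A \emph{polygonal cone} is a pointed polyhedral cone of dimension $3$. Its rays and facets alternate along a cycle.

\begin{const}\label{const:polygons}
For $x\prec y$ put $\delta(x,y)=1$ if $(x,y)\neq\emptyset$, and $\delta(x,y)=2$ if $(y,x+\one)\ne\emptyset$. These values are invariant under adding $\one$ and satisfy
\[
\delta(x,y)+\delta(y,x+\one)=3.
\]
For the remaining pairs choose $\delta(x,y)\in\{1,2\}$ so that both properties persist.

For each $x\in X$, invariantly under adding $\one$, choose the face lattice $\Pi_x$ of a polygonal cone and distinct faces $F_x(y)\in\Pi_x$ of dimension $\delta(x,y)$, for $y\in(x,x+\one)$, such that
\begin{enumerate}
\item[(P1)] $y<z$ if and only if $F_x(z)\subsetneq F_x(y)$;
\item[(P2)] if $\min(y,z)=x$, then no proper face contains both $F_x(y)$ and $F_x(z)$.
\end{enumerate}
If $L_x$ is a cycle of length $2k$, take a cone with $k$ facets. If it is a union of paths, lay these out along the cycle of faces of a cone with many facets, leaving at least two unused faces in each gap. Then (P1) holds. Two incomparable faces $F_x(y),F_x(z)$ in a common proper face are the rays of a facet, and this facet is some $F_x(w)$. Then $x<w\le\min(y,z)$, which proves (P2). Finally, let $F_x(x)$ be the top element of $\Pi_x$.
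\end{const}

\subsection{Gluing the polygons}

Let $K=\RR((t))$ and $\mathcal O=\RR[[t]]$. A \emph{lattice} is a free $\mathcal O$-submodule of $K^3$ of rank $3$.

\begin{definition}
Let $Y\subseteq X$ be closed under adding $\pm\one$. A \emph{realization} of $Y$ assigns to each $x\in Y$ a lattice $\Lambda_x$ and a polygonal cone $C_x$ in the real vector space $V_x=\Lambda_x/t\Lambda_x$, with an identification of its face lattice with $\Pi_x$. Thus $F_x(z)$ is a face of $C_x$, whether or not $z$ lies in $Y$. We impose two conditions.

First, $\Lambda_{x+\one}=t\Lambda_x$, and multiplication by $t$ carries the data at $x$ to the data at $x+\one$. We use it to identify $V_x$ with $V_{x+\one}$. Second, for $x\prec y$ in $Y$ we have $\Lambda_y\subseteq\Lambda_x$, and the induced map $\varphi_{x,y}\colon V_y\to V_x$ satisfies
\begin{equation}\label{eq:R}
\varphi_{x,y}(F_y(z))=F_x(z)\qquad\text{for all }z\in X\text{ with }y\le z<x+\one.
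\end{equation}
\end{definition}

Taking $z=y$ gives $\varphi_{x,y}(C_y)=F_x(y)$. Applying this also to $y\prec x+\one$, we get
\begin{equation}\label{eq:imker}
\im\varphi_{x,y}=\Lambda_y/t\Lambda_x=\lin F_x(y),\qquad\ker\varphi_{x,y}=t\Lambda_x/t\Lambda_y=\lin F_y(x+\one).
\end{equation}

\begin{prop}\label{prop:glue}
The set $X$ has a realization.
\end{prop}

\begin{proof}
The set $X^0=\{x\in X\mid x_1=0\}$ is finite and represents $X/\ZZ\one$. It is closed under $\min$, so it has a least element $m$. We add the classes $y+\ZZ\one$ one at a time, along a linear extension of the order on $X^0$. For $m$, choose any lattice and any cone with face lattice $\Pi_m$.

Let $y\in X^0$ with $y\ne m$, and let $S\in L_y$. If $1\notin S$, then $y+e_S\in X^0$ comes after $y$. If $1\in S$, then $y+e_S-\one\in X^0$ comes before $y$. The second case does occur: for $c=\max_i(y_i-m_i)\geq1$, the point $\min(m+c\one,y+\one)$ has the form $y+e_S$ with $1\in S\ne[d]$. Let $S_0$ be the intersection of all $S\in L_y$ containing $1$, and put $w=y+e_{S_0}$. The elements of $(y,y+\one)$ that are already realized are then $w$ and the elements of $(w,y+\one)$.

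Define $t\Lambda_y$ to be the preimage in $\Lambda_w$ of $\lin F_w(y+\one)$. Then $t\Lambda_w\subseteq t\Lambda_y\subseteq\Lambda_w\subseteq\Lambda_y$. The maps $\alpha=\varphi_{y,w}\colon V_w\to V_y$ and $\beta=\varphi_{w,y+\one}\colon V_y\to V_w$ satisfy
\[
\ker\alpha=\im\beta=\lin F_w(y+\one),\qquad\ker\beta=\im\alpha.
\]
We have to choose $C_y$ so that \eqref{eq:R} holds for $y\prec z$ and for $z\prec y+\one$, where $z=w$ or $z\in(w,y+\one)$.

\emph{Case 1: $\delta(y,w)=1$.} Here $(w,y+\one)=\emptyset$ and $F_w(y+\one)$ is a facet. So $\alpha(C_w)$ is a ray, and $\beta^{-1}(F_w(y+\one))$ is a wedge whose edge is the line spanned by this ray. Choose $C_y$ inside the wedge, with as many facets as $\Pi_y$, so that $\alpha(C_w)$ is a ray of $C_y$ and the two facets through it lie on the two sides of the wedge. Then $\beta$ maps $C_y$ onto $F_w(y+\one)$, and it maps these two facets onto the two rays of $F_w(y+\one)$.

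There are two identifications of the face lattice of $C_y$ with $\Pi_y$ for which $F_y(w)=\alpha(C_w)$, and they differ by exchanging the two facets. The at most two elements of $(y+\one,w+\one)$ label distinct facets among these two, and distinct rays of $F_w(y+\one)$. So one of the two identifications satisfies \eqref{eq:R}.

\emph{Case 2: $\delta(y,w)=2$.} Here $\rho=F_w(y+\one)$ is a ray. Let $G_1,G_2$ be the facets of $C_w$ through $\rho$, and let $u_a$ generate the ray $\alpha(G_a)$. Then $E=\alpha(C_w)$ is the two-dimensional cone generated by $u_1$ and $u_2$. Write $\beta(v)=h(v)\rho_0$ for a generator $\rho_0$ of $\rho$, so that $\ker h=\lin E$.

Let $z\in(w,y+\one)$. By (P1) we have $F_w(z)=G_a$ for some $a$, and we write $z=z_a$. Since $\rho\subseteq G_a$, equation \eqref{eq:imker} gives $t\Lambda_y\subseteq\Lambda_z\subseteq\Lambda_w\subseteq\Lambda_y$. We have $\varphi_{y,z}=\alpha\circ\varphi_{w,z}$, and therefore
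\begin{equation}\label{eq:ray}
\varphi_{y,z}(C_z)=\alpha(G_a)=\RR_{\ge0}u_a.
\end{equation}
Consider $\gamma=\varphi_{z,y+\one}\colon V_y\to V_z$. Its kernel is $\im\varphi_{y,z}=\RR u_a$, and its image is the plane $\varphi_{w,z}^{-1}(\lin\rho)$. Condition \eqref{eq:R} for $w\prec z$ gives $\varphi_{w,z}(F_z(y+\one))=\rho$. Moreover $F_z(y+\one)$ is a facet, because $w+\one\in(y+\one,z+\one)$. So this facet spans $\im\gamma$, and
\[
H_a=\gamma^{-1}(F_z(y+\one))
\]
is a wedge with edge $\RR u_a$. Since $\beta=\varphi_{w,z}\circ\gamma$, we have $h\ge0$ on $H_a$. Condition \eqref{eq:R} for $z\prec w+\one$ gives
\[
\gamma(E)=\varphi_{z,w+\one}(C_{w+\one})=F_z(w+\one),
\]
which is a ray of $F_z(y+\one)$. Thus one side of the wedge $H_a$ is $E+\RR u_a$. It follows that $H_a=\{h\ge0,\ g_a\ge0\}$ for a linear form $g_a$ with $g_a(u_a)=0$ and $g_a(u_{3-a})>0$. If $G_a$ is not of the form $F_w(z)$, let $g_a$ be any linear form with these two properties.

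The forms $h,g_1,g_2$ are linearly independent, and they define a simplicial cone with facet $E$. Truncate this cone near its third ray until it has as many facets as $\Pi_y$, and call the result $C_y$. Identify its face lattice with $\Pi_y$ so that $F_y(w)=E$ and $F_y(z_a)=\RR_{\ge0}u_a$ whenever $z_a$ exists. This is possible by (P1).

Now \eqref{eq:R} holds for $y\prec w$ by construction, for $w\prec y+\one$ because $\beta(C_y)=\rho$, and for $y\prec z_a$ by \eqref{eq:ray}. It remains to consider $z\prec y+\one$ with $z=z_a$. We have $C_y+\RR u_a=H_a$. So $\gamma$ maps $C_y$ onto $F_z(y+\one)$, and it maps the two facets through $u_a$ onto the two rays of $F_z(y+\one)$. The facet $E=F_{y+\one}(w+\one)$ goes to $F_z(w+\one)$. If $(y+\one,z+\one)$ has a second element, it labels the other facet and the other ray. This proves \eqref{eq:R} in all cases.
\end{proof}

\subsection{From realizations to lifts}

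\begin{prop}\label{prop:lift}
The matrix $A$ has a lift of rank at most $3$ with positive entries in $K$.
\end{prop}

\begin{proof}
Fix a realization of $X$. For each column $j$, choose $p_j\in\Lambda_{A_j}$ whose residue is an interior point of $C_{A_j}$. For each row $i$, let $m^i$ be the least element of $\{x\in X\mid x_i=0\}$. Choose a $K$-linear form $\ell_i$ with $\ell_i(\Lambda_{m^i})\subseteq\mathcal O$ whose reduction is positive on $C_{m^i}\setminus\{0\}$. The matrix $(\ell_i(p_j))$ has rank at most $3$. We claim that it is the required lift.

Fix $i$ and $j$, and put $y=A_j-A_{ij}\one$ and $p=t^{-A_{ij}}p_j$. Then $y\ge m^i$, and $p\in\Lambda_y$ has residue in the interior of $C_y$. Consider the points $x^s=\min(y,m^i+s\one)$ of $X$. We have $x^0=m^i$ and $x^N=y$ for $N=\max_k(y_k-m^i_k)$. For $s<N$, the difference $x^{s+1}-x^s$ is a nonzero $0/1$-vector with $i$-th coordinate $0$, so $x^s\prec x^{s+1}$. In particular, $p$ lies in each $\Lambda_{x^s}$.

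We show by descending induction on $s<N$ that the residue of $p$ in $V_{x^s}$ lies in the relative interior of $F_{x^s}(x^{s+1})$. For $s=N-1$ this follows from \eqref{eq:R}, since a linear map sends relative interiors onto relative interiors. Suppose that it holds for some $s>0$. We have
\[
\min(x^{s+1},x^{s-1}+\one)=x^s.
\]
By (P2), adding a relative interior point of $F_{x^s}(x^{s-1}+\one)$ to the residue gives an interior point of $C_{x^s}$. By \eqref{eq:imker}, this does not change its image under $\varphi_{x^{s-1},x^s}$. That image therefore lies in the relative interior of $F_{x^{s-1}}(x^s)$, as required.

Consequently the residue of $p$ in $V_{m^i}$ is a nonzero point of $C_{m^i}$; this is also true if $N=0$. So $\ell_i(p)$ has valuation $0$ and positive leading coefficient, and $\ell_i(p_j)=t^{A_{ij}}\ell_i(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:planar}]
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from \eqref{eq:chain} and Lemma~\ref{lem:W}. Proposition~\ref{prop:obstruction} gives (iii)$\Rightarrow$(iv), and Lemma~\ref{lem:topology} gives (iv)$\Leftrightarrow$(v).

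Assume (iv). For integer $A$, Proposition~\ref{prop:lift} gives (i) and the last assertion. For rational $A$, apply it to an integer multiple $qA$ and substitute $t^{1/q}$ for $t$. An arbitrary $A$ is a limit of rational matrices in the same open cone of the secondary fan. These satisfy (iv) as well, and $\TR3$ is closed.
\end{proof}

\section{Positive-tropical generators}\label{sec:minors}

\begin{corollary}\label{cor:generators}
Let $\mu=\min(d,n)\ge4$. For the $(d\times n)$-matrices of rank at most $3$, the set $\F_{d,n}$ is a set of positive-tropical generators and of really positive-tropical generators. Every generating set of either kind contains a polynomial that involves variables from at least $\mu$ rows and at least $\mu$ columns.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{th:planar} and \eqref{eq:chain}. For the second, enlarge $\Sigma_{\mu-1}$ to a $(d\times n)$-matrix $A$ by repeating rows or columns. By Lemma~\ref{lem:W}, it is not positive. Let $f$ vanish on the variety and involve fewer than $\mu$ rows. By Proposition~\ref{prop:proper}, these rows of $A$ have a lift over $\R_+$ of rank at most $3$. The polynomial $f$ vanishes on this lift, whatever the other rows are, so $A\in\trop^{+\R}(V(f))$. The same holds for columns. A generating set must contain a polynomial that excludes $A$.
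\end{proof}

For $r\ge4$ we rely on the following result.

\begin{theorem}[Shitov \cite{Shi25}]\label{th:shitov}
For $d\le n$, the $(d\times d)$-minors of a $(d\times n)$-matrix of variables are positive-tropical generators if and only if $d=n$ or $d\le4$.
\end{theorem}

\begin{theorem}\label{th:minors}
Let $1\le r<\min(d,n)$. The $(r+1)\times(r+1)$-minors of a $(d\times n)$-matrix of variables are positive-tropical generators if and only if $r\le2$, or $d=n=r+1$, or $r=3$ and $\min(d,n)=4$. The same holds for really positive-tropical generators.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:maximal}, the two positive parts of the hypersurface of a single minor agree. So both statements concern the same intersection $P$ of positive hypersurfaces, and $\TR r\subseteq\TC r\subseteq P$.

The case $d=n=r+1$ is trivial. For $r=1$, every $A\in P$ has the form $(u_i+v_j)$ and lifts to $(t^{u_i+v_j})$ when it is rational. For $r=2$, we have $P=\TC2$ by \cite[Theorem 5.3]{BLS23} and $\TC2=\TR2$ by \cite[Theorem 2.3]{ACY24}; the latter also closes the gap in the proof of the former. For $r=3$ and $\min(d,n)=4$, the set $\F_{d,n}$ consists of the minors only. For $r=3$ and $\min(d,n)\ge5$, the minors involve too few rows by Corollary~\ref{cor:generators}.

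Finally let $r\ge4$, and assume by symmetry that $n\ge r+2$. Theorem~\ref{th:shitov} gives a non-positive $(r+1)\times(r+2)$-matrix whose maximal square submatrices are all positive. Repeat rows and columns until it has size $d\times n$. It remains non-positive. It lies in $P$, because every new $(r+1)\times(r+1)$-submatrix has a repeated row or column.
\end{proof}

For $\min(d,n)\in\{5,6\}$ the $(4\times4)$-minors are a tropical basis (see \cite{Shi13}). These are further examples, after those of \cite{Shi25}, of tropical bases that are not positive-tropical generators.

\section{Higher rank}\label{sec:higher}

For $r\le3$, a matrix is positive in rank $r$ exactly when its hull embeds in $\RR^{r-1}$. This pattern stops at $r=4$. The proofs of the next two results are in Appendix~\ref{sec:appendix}.

\begin{prop}\label{prop:rank4}
The tropical convex hull of
\[
A=\begin{pmatrix}0&0&4&1&2&2\\0&0&1&4&2&2\\2&2&0&0&4&1\\2&2&0&0&1&4\\4&1&2&2&0&0\\1&4&2&2&0&0\end{pmatrix}
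\]
is a triangle with two further triangles attached to each side. It embeds in $\RR^3$, but $A\notin(T^4_{6,6})^{+\C}$.
\end{prop}

The agreement of the two positive parts in Theorem~\ref{th:planar} does not persist either.

\begin{theorem}\label{th:real}
Let $1\le r<\min(d,n)$. If $r\le3$ or $\min(d,n)=r+1$, then $\TC r=\TR r$. If $r\ge6$ and $\min(d,n)\ge r+2$, then $\TR r\subsetneq\TC r$.
\end{theorem}

In particular, Proposition 2.13 and Corollary 2.14 of \cite{BLS23} are false in general. Table~\ref{tab} collects the results.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
rank & size ($r<d\le n$) & minors generate & positive $=$ really positive\\ \hline
$r\le2$ & all & yes & yes\\
$r=3$ & $d=4$ & yes & yes\\
$r=3$ & $d\ge5$ & \textbf{no} & \textbf{yes}\\
$r\ge4$ & $d=n=r+1$ & yes & yes\\
$r\ge4$ & $d=r+1<n$ & no & yes\\
$r=4,5$ & $d\ge r+2$ & no & ?\\
$r\ge6$ & $d\ge r+2$ & no & \textbf{no}\\ \hline
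\end{tabular}
\caption{The bold entries are new. The others are known or follow easily from \cite{BLS23,ACY24,Shi25}.}
\label{tab}
\end{table}

\begin{question}
Do the positive and the really positive part agree for $r=4$ and for $r=5$?
\end{question}

\appendix

\section{Additional proofs}\label{sec:appendix}

Positive parts are closures, so in both proofs we have to exclude lifts of all matrices close to $A$. For such a lift, the valuations stated below hold up to errors that tend to $0$ with the distance from $A$. Each contradiction comes from strict inequalities with a fixed margin, so these errors do not affect it.

\subsection{The example in rank 4}

\begin{proof}[Proof of Proposition~\ref{prop:rank4}]
Index rows and columns by pairs $(k,\eta)\in\ZZ/3\times\{1,2\}$ in lexicographic order, and put $B_k=\{(k,1),(k,2)\}$. Let $v_k$ have entries $0$ on $B_k$, $1$ on $B_{k-1}$ and $2$ on $B_{k+1}$. The columns of $A$ are $c_{k,\eta}=v_k+3e_{(k-1,\eta)}$, and $v_{k-1}=v_k+3e_{B_k}-\one$. So Lemma~\ref{lem:lattice} applies after translating by $-v_0$, shifting columns and dividing by $3$.

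The link at $v_k$ consists of the sets
\[
\{(k-1,\eta)\},\qquad B_k\cup B_{k-1},\qquad B_k,\qquad B_k\cup\{(k+1,\eta)\}\qquad(\eta=1,2).
\]
They lead to the neighbors $c_{k,\eta}$, $v_{k+1}$, $v_{k-1}$ and $c_{k-1,\eta}$. The link at $c_{k,\eta}$ consists of $B_k\cup\{(k-1,3-\eta)\}$ and the complement of $\{(k-1,\eta)\}$, which lead to $v_{k+1}$ and $v_k$. As the hull is connected, it is the union of the triangle $v_0v_1v_2$ and the six triangles $v_kv_{k+1}c_{k,\eta}$. This complex embeds in $\RR^3$.

Now take a lift over $\C_+$ and sort its rows and columns by $\eta$. It becomes $\left(\begin{smallmatrix}P&Q\\R&T\end{smallmatrix}\right)$ with blocks indexed by $\ZZ/3$. In each block, the entries $(k,k)$ have valuation $0$ and the entries $(k,k+2)$ have valuation $2$. The entries $(k,k+1)$ have valuation $4$ in $P$ and $T$, and valuation $1$ in $Q$ and $R$. The diagonal entries of $P^{-1}$ lie in $\C_+$ and have valuation $0$. Its entries $(k,k+1)$ and $(k,k+2)$ have valuation at least $4$ and $2$, respectively.

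Consider the Schur complement $S=T-RP^{-1}Q$. The entry $S_{k,k+1}$ is a sum of two terms in $-\C_+$ of valuation $1$ and of terms of valuation at least $4$, so it has valuation $1$. The entry $S_{k,k+2}$ has valuation at least $2$. If the lift had rank at most $4$, then $S$ would have rank at most $1$, and hence $S_{01}S_{12}S_{20}=S_{02}S_{21}S_{10}$. The left side has valuation $3$ and the right side has valuation at least $6$, a contradiction.
\end{proof}

\subsection{Complex and real lifts}

The example below starts from the known fact that a real $(4\times4)$-matrix with one unspecified entry in each row and column may have complex completions of rank $2$ but no real ones (see \cite{BBS20}). We hide the non-real entries in a Schur complement.

\begin{proof}[Proof of Theorem~\ref{th:real}]
The equality is clear for $r=1$. It is \cite[Theorem 2.3]{ACY24} for $r=2$, Theorem~\ref{th:planar} for $r=3$, and Lemma~\ref{lem:maximal} for $\min(d,n)=r+1$. Let $r\ge6$. Since we can repeat rows and columns, we may assume $d=n=r+2$.

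Let $h\in\C$ satisfy $h+h^{-1}=t^2$, so that $h$ has valuation $0$. Put
\[
M=\begin{pmatrix}0&1&t&h\\h^{-1}&0&1&t\\t&-h&0&1\\-1&t&h^{-1}&0\end{pmatrix},\qquad
W=\begin{pmatrix}0&0&0&t^{-1}\\t^{-1}&0&0&0\\0&t^{-1}&0&0\\1&0&t^{-1}&0\end{pmatrix}.
\]
The rows of $M$ satisfy $M_3=-hM_1+thM_2$ and $M_4=tM_1-hM_2$, so $M$ has rank $2$. Hence
\[
A_0=\begin{pmatrix}M+W&I_4&0\\W&I_4&0\\0&0&I_{r-6}\end{pmatrix}
\]
has rank $r$, and its entries lie in $\C_+\cup\{0\}$. With $J$ the all-ones matrix, $\tilde A=A_0(I+t^{11}J)$ has rank $r$ and entries in $\C_+$. The nonzero entries of $A_0$ keep their valuations, and the zeros are replaced by entries of valuation at least $10$. Thus $A=\val\tilde A$ lies in $\TC r$.

Suppose that $B$ is a matrix over $\R_+$ of rank at most $r$ with valuation close to $A$. Let $N$ be the Schur complement of its lower right $(r-2)\times(r-2)$-block. Then $N$ is a $(4\times4)$-matrix over $\R$ of rank at most $2$. Write $O(s)$ for terms of valuation at least $s$. We have
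\[
N_{ij}=B_{ij}-c_iB_{4+i,j}+O(9),
\]
where $c_i=B_{i,4+i}/B_{4+i,4+i}$ is positive of valuation $0$. Therefore
\[
N=\begin{pmatrix}O(9)&a_1&b_1&h_1\\h_2&O(9)&a_2&b_2\\b_3&h_3&O(9)&a_3\\a_4&b_4&h_4&O(9)\end{pmatrix}.
\]
Here the $a_i$ have valuation $0$, with $a_1,a_2,a_3>0>a_4$. The $b_i$ are positive of valuation $1$, and the $h_i$ have valuation at least $-1$. Every term of a $(3\times3)$-minor that contains a diagonal entry is $O(7)$. The principal minors on $\{1,2,3\}$ and $\{1,2,4\}$ give
\[
a_1a_2b_3+b_1h_2h_3=O(7),\qquad a_1a_4b_2+b_4h_1h_2=O(7).
\]
So $h_2h_3<0<h_1h_2$, and both products have valuation $0$. The minor with rows $1,2,3$ and columns $1,2,4$, multiplied by $h_2$, gives
\[
(h_1h_2)(h_2h_3)=a_1a_3h_2^2-a_1b_2b_3h_2+O(6).
\]
The left side is negative of valuation $0$. If $\val h_2\ge\frac12$, the right side has valuation at least $1$. Otherwise its first term dominates, and this term is positive because $h_2$ is real. Both cases are impossible, so $A\notin\TR r$.
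\end{proof}

\end{document}
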